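\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fD}{\mathrm{f}\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\K}{\mathsf{K}}
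\newcommand{\nun}{\mathrm{nu}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Rational formality of the little disks contractad in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The little disks contractad $\D_d$ is built from configurations in $\R^d$ whose points are labelled by the vertices of a graph and may collide unless they are adjacent. Khoroshkin and Lyskov showed that $\D_d$ is formal for $d\le 2$ and on chordal graphs, and left the general case open.

We prove that $\D_d$ is a formal Hopf contractad over $\Q$ in every dimension and on all graphs, and that its framed version is formal exactly when $d=1$ or $d$ is even. The main step recovers $\D_d$ from the little disks operad by a derived functor. We also show that for $d\ge3$ a graphical configuration space is coformal if and only if the graph is chordal, and we prove the conjecture of Khoroshkin and Lyskov that weighted acyclic directions give a combinatorial model of $\D_d$.
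\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
\renewcommand{\theequation}{\Alph{equation}}

\subsection{Motivation: letting points collide}

The little disks operad is formal: the rational homotopy types of the configuration spaces of $\R^d$, together with the insertion maps between them, are determined by cohomology. This goes back to Tamarkin~\cite{Ta} for $d=2$, and to Kontsevich~\cite{Ko} and Lambrechts--Voli\'c~\cite{LV} over $\R$. The rational statement that includes the operations of forgetting disks is due to Fresse and Willwacher~\cite{Fr,FW}.

A graph $\Gamma$ with vertex set $V$ defines a larger space
\[
\Conf_\Gamma(\R^d)=\{x\in(\R^d)^V \mid x_v\ne x_w\text{ for all edges }vw\}.
\]
Lyskov~\cite{Ly} showed that the corresponding spaces of disks form a \emph{contractad} $\D_d$, a structure whose compositions are indexed by contractions of connected subgraphs. On complete graphs one gets the operad back.

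Khoroshkin and Lyskov~\cite{KL} proved that $\D_d$ is formal in three situations. For $d=1$ the spaces are homotopy discrete. For $d=2$ they obtained formality over $\mathbb C$, also in the framed case, from logarithmic geometry. For general $d$ they obtained formality over $\R$ on chordal graphs from Kontsevich's integrals; see also Coron's model for supersolvable matroids~\cite{Co}. The last method stops at chordal graphs, since the graph complex of~\cite{KL} has the wrong cohomology for the $4$-cycle. Formality for $d>2$ and the rational homotopy type of $\Conf_\Gamma(\R^d)$ are listed as open problems in~\cite[\S0.1]{KL}. For even $d$ the individual spaces are known to be formal~\cite{FY,Za}, but those results do not concern the compositions.

\subsection{Outline of the main results}

Our main result removes the restrictions on the dimension, on the graph and on the field of characteristic zero. Formality is meant in the Hopf sense, made precise in Definition~\ref{def:formal}.

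\begin{theorem}{\rm (Theorem~\ref{thm:main})}\label{intro:main}
For every $d\ge1$, the contractad $\D_d$ is formal over $\Q$ on the class of all connected graphs.
\end{theorem}

For the framed contractad $\fD_d=\D_d\rtimes\SO(d)$ the answer depends on the parity of $d$.

\begin{theorem}{\rm (Theorem~\ref{thm:framed})}\label{intro:framed}
The contractad $\fD_d$ is formal over $\Q$ if and only if $d=1$ or $d$ is even.
\end{theorem}

We do not construct a graph complex for non-chordal graphs. We deduce both theorems from the known results on operads~\cite{FW,KW} by means of the following statement.

\begin{theorem}{\rm (Theorem~\ref{thm:reconstruct})}
There is a functor $\Gr$ from operads with $P(0)=P(1)=*$ to contractads whose left derived functor takes the little $d$-disks operad to $\D_d$, up to weak equivalence.
\end{theorem}

The functor $\Gr$ forgets the relative position of two clusters when no edge joins them. The theorem presents the components of $\D_d$, and all maps between them, as homotopy colimits of products of ordinary configuration spaces. Homotopy colimits do not preserve formality in general. Here they do, because $H^\bullet(\Conf_\Gamma(\R^d))$ injects into the cohomology of the ordinary configuration space, which forces all higher derived limits to vanish. This last step is a variant of the principle that purity implies formality, as in~\cite{CH,BH}.

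By Theorem~\ref{intro:main}, the Orlik--Solomon algebra is a rational model of $\Conf_\Gamma(\R^d)$. Hence the coformality result of~\cite{KL} for chordal graphs is sharp.

\begin{corollary}{\rm (Corollary~\ref{cor:coformal})}
For $d\ge3$, the space $\Conf_\Gamma(\R^d)$ is coformal if and only if $\Gamma$ is chordal.
\end{corollary}

Finally, we settle the conjecture of~\cite[\S6.2]{KL} on the poset contractad $\AD_d$ of weighted acyclic directions. It was proved there for $d\le2$ and for chordal graphs.

\begin{theorem}{\rm (Theorem~\ref{thm:AD})}
For every $d\ge1$, the contractads $|\AD_d|$ and $\D_d$ are weakly equivalent.
\end{theorem}

\subsection{Structure of the paper}
In \S\ref{sec:models} we fix the models and the notion of formality. In \S\ref{sec:reconstruct} we define $\Gr$ and prove the reconstruction theorem. Theorems~\ref{intro:main} and~\ref{intro:framed} are proved in \S\ref{sec:formality}. Section~\ref{sec:AD} treats $\AD_d$ and is independent of \S\S\ref{sec:reconstruct}--\ref{sec:formality}.

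\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Little disks contractads and their models}\label{sec:models}

In this section we set up notation, describe the compact model of $\D_d$ that we use, and define formality.

\subsection{Contractads and reduced operads}

Graphs are finite, simple and non-empty. We write $V$ for the vertex set of $\Gamma$ and $\K_V$ for the complete graph on $V$. For a non-empty $U\subset V$, let $\Gamma|_U$ be the induced subgraph, and let $\Gamma/U$ be the graph on $V/U$ obtained by contracting $U$ to a vertex $\{U\}$. A \emph{tube} is a subset $G$ with $\Gamma|_G$ connected. A \emph{contractad} consists of objects $\mathcal P(\Gamma)$, for connected $\Gamma$, that are functorial in isomorphisms and carry unital associative compositions
\[
\circ_G\colon \mathcal P(\Gamma/G)\times\mathcal P(\Gamma|_G)\to\mathcal P(\Gamma)
\]
indexed by tubes; see~\cite[\S1.1]{KL}.

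A point of $\D_d(\Gamma)$ is a family of disks with centres $x_v\in\R^d$ and radii $r_v>0$, such that $|x_v|+r_v\le1$ for all vertices and $|x_w-x_v|\ge r_v+r_w$ for all edges. Composition is insertion of disks, and the centre map $\D_d(\Gamma)\to\Conf_\Gamma(\R^d)$ is a homotopy equivalence. For $d\ge2$ the rational cohomology of this space is the Orlik--Solomon algebra $\OS_d(\Gamma)$, see~\cite[Lemma~5.3.1]{Ly} and~\cite[\S1.3]{KL}. It is generated by classes $\omega_e$, pulled back from $S^{d-1}$ by the directions of the edges. The relations are $\omega_e^2=0$ and, for each cycle, the vanishing of a signed sum of the products of all its edges but one.

We index operads by finite sets. An operad $P$ is \emph{reduced} if $P(S)$ is a point for $|S|\le1$; these are the connected $\Lambda$-operads of~\cite{Fr}. Inserting the nullary operation gives restrictions $P(V)\to P(U)$, $p\mapsto p|_U$. For $a\in P(V/S)$ and $q\in P(S)$ we have
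\begin{equation}\label{eq:restrict}
(a\circ_S q)|_U=
\begin{cases}
a|_{\bar U}\circ_{S\cap U}q|_{S\cap U},& S\cap U\ne\varnothing,\\
a|_U,& S\cap U=\varnothing,
\end{cases}
\end{equation}
where $\bar U$ is the image of $U$ in $V/S$. Let $\Pi(V)$ be the set of all partitions of the set $V$ into at least two blocks; the blocks need not be tubes. For $\pi\in\Pi(V)$, $p\in P(\pi)$ and $q=(q_B)\in\prod_{B\in\pi}P(B)$, we write $p(q)\in P(V)$ for the full composite. By~\eqref{eq:restrict}, $p(q)|_B=q_B$.

\subsection{The Fulton--MacPherson model}

For $|S|\ge2$, let $\Sph_S$ be the sphere of non-constant maps $S\to\R^d$ modulo translations and positive dilations. For any graph, $\FM_d(\Gamma)$ is the closure of the image of
\[
\Conf_\Gamma(\R^d)\to\prod_{H}\Sph_H,
\]
where $H$ runs over the tubes with at least two vertices. We write $x_H$ for the coordinates of a point $x$. This space is compact and semi-algebraic, and for a disconnected graph it is the product over the components. Forgetting coordinates gives restrictions to subgraphs.

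For connected $\Gamma$ with $|V|\ge2$, it is a manifold with corners whose interior is $\Conf_\Gamma(\R^d)$ modulo translations and dilations; see~\cite{Ga} and~\cite[\S3.2]{KL}. So $\Conf_\Gamma(\R^d)\to\FM_d(\Gamma)$ is a homotopy equivalence.

For any non-empty $U\subset V$, define $\circ_U\colon\FM_d(\Gamma/U)\times\FM_d(\Gamma|_U)\to\FM_d(\Gamma)$ by
\begin{equation}\label{eq:FMcomp}
(a\circ_U b)_H=
\begin{cases}
b_H,& H\subset U,\\
\text{the pullback of }a_{\bar H}\text{ along }H\to\bar H,& H\not\subset U.
\end{cases}
\end{equation}
When $a$ and $b$ come from configurations, this is the limit of the configurations obtained by inserting $\varepsilon b$ at the point $a_{\{U\}}$. So it lies in $\FM_d(\Gamma)$ for all $a,b$, by continuity. These maps make $\FM_d$ a contractad. On complete graphs they give the usual reduced Fulton--MacPherson operad, which we denote by $E_d(V)=\FM_d(\K_V)$. Inserting into all blocks of a partition gives maps
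\[
E_d(\pi)\times\prod_{B\in\pi}\FM_d(\Gamma|_B)\to\FM_d(\Gamma),\qquad (p,a)\mapsto p(a),
\]
and again $p(a)|_B=a_B$.

\begin{lemma}\label{lem:rootFM}
Let $\Gamma$ be connected, $|V|\ge2$ and $x\in\FM_d(\Gamma)$. Let $\pi_x\in\Pi(V)$ be the partition into fibres of $x_V$, and let $m_x\in E_d(\pi_x)$ be the configuration of distinct points defined by $x_V$. Then $x=m_x\big((x|_C)_{C\in\pi_x}\big)$.
\end{lemma}
\begin{proof}
The two sides have the same coordinate at every tube contained in a block. For any other tube $H$, the restriction of $x_V$ to $H$ is non-constant. The equality $x_H=x_V|_H$ holds on configurations, hence at $x$ by continuity. This is the $H$-coordinate of the right-hand side.
\end{proof}

The following equivalence is established in~\cite[\S3.3]{KL}. We give a direct argument that keeps track of the rotations.

\begin{proposition}\label{prop:zigzag}
There are $\SO(d)$-equivariant weak equivalences of contractads
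\[
\D_d\leftarrow\Z_d\to\Y_d\leftarrow\FM_d .
\]
\end{proposition}
\begin{proof}
Let $\Y_d(\Gamma)$ be the space of families of unit vectors $u_{vw}=-u_{wv}$, indexed by the edges, for which some $x\in(\R^d)^V$ satisfies $\langle u_{vw},x_w-x_v\rangle>0$ on all edges. In a composite $u\circ_Gu'$, an edge inside $G$ takes its vector from $u'$, and any other edge takes the vector of its image in $\Gamma/G$. If $x,x'$ work for $u,u'$, then inserting $\varepsilon x'$ into $x$ works for the composite. Taking the coordinates at the edges gives a morphism $\FM_d\to\Y_d$, since a nearby configuration serves as $x$.

Let $\Z_d(\Gamma)\subset\D_d(\Gamma)\times\Y_d(\Gamma)$ be defined by $\langle u_{vw},x_w-x_v\rangle\ge r_v+r_w$. This says that the two disks are separated in the direction $u_{vw}$, so $\Z_d$ is a subcontractad. The projection to $\D_d$ has the section $u_{vw}=(x_w-x_v)/|x_w-x_v|$, and normalised linear interpolation is a fibrewise retraction onto this section. The projection to $\Y_d$ has convex fibres in the coordinates $(x,r)$. It has local sections, obtained by taking $x$ small and the radii much smaller, hence a global section by a partition of unity. So both projections are homotopy equivalences.

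The resulting equivalence $\D_d(\Gamma)\to\Y_d(\Gamma)$ factors through $\Conf_\Gamma(\R^d)\to\FM_d(\Gamma)$. Therefore $\FM_d\to\Y_d$ is an equivalence too. All three morphisms are equivariant.
\end{proof}

\subsection{Formal diagrams}\label{sec:formaldef}

Spaces are replaced by their singular complexes whenever convenient. A cdga is non-negatively graded, and $\Omega$ denotes Sullivan's forms, over $\Q$ unless stated otherwise. A diagram of cdgas is \emph{formal} if a zigzag of natural quasi-isomorphisms connects it to its cohomology. We may always assume that the zigzag induces the identity on cohomology.

The forms on an operad or a contractad carry cocompositions only up to the K\"unneth map. As in~\cite{BCH,KW}, we deal with this by recording all products of components in one diagram. A \emph{variety} $\V$ is a category of many-sorted algebras defined by finitary operations and identities. Contractads in sets form a variety, and so do reduced operads. Let $\V_0$ be a skeleton of the full subcategory of finitely generated free algebras. If $P$ is a simplicial algebra and $T\in\V_0$ has generators of sorts $s_1,\dots,s_k$, put
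\[
P^T=\Hom(T,P)=P(s_1)\times\dots\times P(s_k).
\]
The morphisms of $\V_0$ act by all maps built from operations, projections and diagonals.

\begin{definition}\label{def:formal}
The algebra $P$ is \emph{formal} if the diagram $T\mapsto\Omega(P^T)$ on $\V_0$ is formal.
\end{definition}

Formality is invariant under weak equivalences. For a contractad, each term $A$ of the zigzag comes with maps of cdgas
\[
A(\Gamma)\to A(\Gamma/G,\Gamma|_G)\xleftarrow{\ \sim\ }A(\Gamma/G)\otimes A(\Gamma|_G)
\]
satisfying all coherences; here we assume that the cohomology of each component is finite-dimensional. We thus have a zigzag of weak Hopf cocontractads in the sense of~\cite[\S4.3]{KL}. Formality of chains also follows.

\begin{lemma}\label{lem:chains}
Let $\mathcal P$ be a formal contractad whose components have finite-dimensional total cohomology. Then $C_\bullet(\mathcal P;\Q)$ and $H_\bullet(\mathcal P;\Q)$ are connected by quasi-isomorphisms of dg contractads.
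\end{lemma}
\begin{proof}
By the K\"unneth theorem, forms and cohomology send coproducts in $\V_0$ to derived tensor products. So they are equivalent cocontractads in the $\infty$-category of cdgas. Forgetting the products and dualising shows that chains and homology are equivalent contractads in the derived $\infty$-category of $\Q$. Contractads are algebras over a coloured operad, and in characteristic zero such an equivalence is represented by a zigzag of strict morphisms~\cite[Theorem~4.1.1]{Hi}.
\end{proof}

Write $\langle C\rangle=\Hom(C,\Omega(\Delta^\bullet))$ for Sullivan's realisation. If $C$ is an algebra of our variety in the opposite of the category of cdgas, for instance a Hopf cooperad, then $\langle C\rangle$ is a simplicial algebra. Suppose that $C$ has finite-dimensional cohomology in each sort and has a quasi-isomorphism $C\to H^\bullet(C)$ respecting the structure. If $P\to\langle C\rangle$ is a morphism whose adjoints $C(s)\to\Omega(P(s))$ are quasi-isomorphisms, then $P$ is formal. Indeed, we have the natural zigzag
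\begin{equation}\label{eq:strict}
\Omega(P^T)\leftarrow C(s_1)\otimes\dots\otimes C(s_k)\to H^\bullet(P^T).
\end{equation}

\section{From operads to contractads}\label{sec:reconstruct}

In this section we show that the contractad $\FM_d$ is determined by the homotopy type of the reduced operad $E_d$.

\subsection{The functor $\Gr$}

Let $P$ be a reduced operad in sets, and let $\Gamma$ be any graph. Suppose that $S=S_1\sqcup S_2\subset V$, where $S_1,S_2$ are non-empty and no edge joins $S_1$ to $S_2$. A \emph{move} in $P(V)$ replaces
\[
a\circ_S q\quad\text{by}\quad a\circ_S q',\qquad\text{where } q|_{S_1}=q'|_{S_1}\text{ and }q|_{S_2}=q'|_{S_2}.
\]

\begin{definition}
The set $\Gr P(\Gamma)$ is the quotient of $P(V)$ by the equivalence relation generated by all moves.
\end{definition}

This construction is functorial in $P$ and commutes with filtered colimits.

\begin{lemma}\label{lem:Gr}
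\hfill
\begin{itemize}
\item[(i)] For non-empty $U\subset V$, restriction and composition descend to maps
\[
\Gr P(\Gamma)\to\Gr P(\Gamma|_U),\qquad \Gr P(\Gamma/U)\times\Gr P(\Gamma|_U)\to\Gr P(\Gamma).
\]
In particular, $\Gr P$ is a contractad.
\item[(ii)] If $P(2)\ne\varnothing$, then $\Gr P(\Gamma_1\sqcup\Gamma_2)\to\Gr P(\Gamma_1)\times\Gr P(\Gamma_2)$ is a bijection.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:restrict}, the restrictions to $U$ of the two sides of a move differ by a move if $U$ meets both $S_1$ and $S_2$. Otherwise they are equal. A move in the inner argument of $\circ_U$ gives a move of the composite, by associativity.

Now take a move in the outer argument, and let $b\in P(U)$. If $\{U\}\notin S$, then $(a\circ_Sq)\circ_Ub=(a\circ_Ub)\circ_Sq$, and we get a move with the same $S$. Otherwise, say $\{U\}\in S_1$, and let $\tilde S_1,\tilde S\subset V$ be the preimages of $S_1,S$. Then
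\[
(a\circ_Sq)\circ_Ub=a\circ_{\tilde S}(q\circ_Ub).
\]
The restrictions of $q\circ_Ub$ to $\tilde S_1$ and $S_2$ are $q|_{S_1}\circ_Ub$ and $q|_{S_2}$, and no edge of $\Gamma$ joins these two sets. So we again get a move.

(ii) Fix $\mu\in P(2)$. The map $(p_1,p_2)\mapsto\mu(p_1,p_2)$ descends to the quotients and is a section. Every $p$ differs from $\mu(p|_{V_1},p|_{V_2})$ by a move with $S=V$, so the section is surjective.
\end{proof}

We recall the shape of a free reduced operad $P$, see~\cite[Chapter~I.2]{Fr}. For $|S|\ge2$, let $M(S)$ be the set of pairs consisting of a generator, of arity $k$ say, and an injection $S\to\{1,\dots,k\}$. The elements of $P$ are rooted trees whose vertices have at least two inputs and are labelled by $M$. Restriction prunes a tree and erases the vertices left with one input. Cutting at the root gives, for $|V|\ge2$,
\begin{equation}\label{eq:rootP}
P(V)\cong\coprod_{\pi\in\Pi(V)}M(\pi)\times\prod_{B\in\pi}P(B).
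\end{equation}

\begin{lemma}\label{lem:rootfree}
If $P$ is free, $\Gamma$ is connected and $|V|\ge2$, then composition gives a bijection
\[
\Gr P(\Gamma)\cong\coprod_{\pi\in\Pi(V)}M(\pi)\times\prod_{B\in\pi}\Gr P(\Gamma|_B).
\]
\end{lemma}
\begin{proof}
In a move the graph $\Gamma|_S$ is disconnected, so $S\ne V$ and $a$ has at least two inputs. Apply~\eqref{eq:rootP} to $a$. This shows that the move preserves $\pi$ and the root label, and is a move in one factor $P(B)$. Conversely, a move in one factor is a move in $P(V)$.
\end{proof}

\subsection{Posets of decompositions}

Fix a connected graph $\Gamma$ with $|V|\ge2$. A \emph{module} over a reduced operad $P$ is a family of sets $A(U)$, for non-empty $U\subset V$, with associative maps $P(\pi)\times\prod_{B\in\pi}A(B)\to A(U)$ for $\pi\in\Pi(U)$. The unit of $P$ acts as the identity. Our two examples are $A(U)=\Gr P(\Gamma|_U)$, and $A(U)=\FM_d(\Gamma|_U)$ over $E_d$.

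Let $\Dec(P,A)$ be the set of triples $(\pi,p,a)$ with $\pi\in\Pi(V)$, $p\in P(\pi)$ and $a\in\prod_{B\in\pi}A(B)$. Put $(\pi,p,a)\le(\pi',p',a')$ if $\pi$ refines $\pi'$ and there are $r_C\in P(\pi|_C)$, for $C\in\pi'$, with
\[
p=p'\big((r_C)_{C\in\pi'}\big),\qquad a'_C=r_C\big((a_B)_{B\subset C}\big).
\]
Here $\pi|_C$ is the set of blocks of $\pi$ contained in $C$. Each $r_C$ is a restriction of $p$, hence unique. This defines a partial order, and the $k$-simplices of its nerve are
\begin{equation}\label{eq:nerve}
N_k\Dec(P,A)=\coprod_{\pi_0\le\dots\le\pi_k}P(\pi_k)\times\prod_{i=1}^k\prod_{C\in\pi_i}P(\pi_{i-1}|_C)\times\prod_{B\in\pi_0}A(B).
\end{equation}
Only proper subsets $B\subsetneq V$ occur in this formula. Evaluation $(\pi,p,a)\mapsto p(a)$ takes the same value on comparable triples, so it defines a map $N\Dec(P,A)\to A(V)$.

\begin{lemma}\label{lem:dec}
The evaluation map is a weak equivalence in the following cases:
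\begin{itemize}
\item[(i)] $P$ is a free reduced operad in sets and $A(U)=\Gr P(\Gamma|_U)$;
\item[(ii)] $P=E_d$ and $A(U)=\FM_d(\Gamma|_U)$, where the nerve is a simplicial space.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $x\in A(V)$ correspond to $(\pi_x,m,b)$ under Lemma~\ref{lem:rootfree}. Suppose $x=p(a)$, and cut $p$ at its root. The uniqueness in that lemma shows that $(\pi,p,a)\le(\pi_x,m,b)$. Thus every fibre of the evaluation has a greatest element and is contractible.

(ii) Suppose $x=p(a)$. By~\eqref{eq:FMcomp}, $x_V$ is the pullback of the coordinate of $p$ in $\Sph_\pi$. Hence $\pi$ refines $\pi_x$, and Lemma~\ref{lem:rootFM} applied to $p$ gives $p=m_x((r_C)_C)$ for some $r_C$. Restricting the equality $x=p(a)$ to $C$ gives $r_C((a_B)_{B\subset C})=x|_C$. So the fibre over $x$ has the greatest element $(\pi_x,m_x,(x|_C)_C)$.

A point of $X=|N\Dec(P,A)|$ is a strict chain of triples $(\pi,p^\pi,a^\pi)$ with barycentric coordinates $t_\pi$; put $t_\pi=0$ for the other partitions. Regard each $E_d(\pi)$ as a subset of a Euclidean space, and send this point to
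\[
\big(x,\ (t_\pi,\ t_\pi p^\pi)_{\pi\in\Pi(V)}\big),
\]
where $x$ is its evaluation. This map is continuous. It is injective because $a^\pi_B=x|_B$. By~\eqref{eq:nerve}, it identifies $X$ with a compact semi-algebraic set, and the evaluation with a coordinate projection. Each fibre is semi-algebraic, and is star-shaped with respect to its greatest element.

Compact semi-algebraic sets are finite polyhedra. By Smale's theorem~\cite{Sm}, a surjection of finite polyhedra whose fibres are contractible finite polyhedra is a weak equivalence.
\end{proof}

\subsection{Reconstruction of the little disks contractad}

A \emph{free resolution} of a simplicial algebra $P$ is a weak equivalence $R\to P$ such that every $R_n$ is a free algebra. One exists in any variety: take $R_n=\mathbb F^{n+1}(P_n)$, where $\mathbb F$ is the free algebra comonad. The left derived functor of $\Gr$ is obtained by applying $\Gr$ degreewise to a free resolution.

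The projection $E_d(V)\to\FM_d(\Gamma)$ is invariant under moves. Indeed, a tube contained in $S$ lies in $S_1$ or in $S_2$, and by~\eqref{eq:FMcomp} the coordinates at the other tubes do not involve $q$. So every morphism $R\to\Sing E_d$ induces a morphism of contractads $\Gr R\to\Sing\FM_d$.

\begin{theorem}\label{thm:reconstruct}
Let $d\ge1$ and let $R\to\Sing E_d$ be a free resolution. Then
\[
\Gr R(\Gamma)\to\Sing\FM_d(\Gamma)
\]
is a weak equivalence for every graph $\Gamma$.
\end{theorem}
\begin{proof}
We use induction on $|V|$. For one vertex both sides are points. For a disconnected graph both sides are products over the components, by Lemma~\ref{lem:Gr}(ii).

Let $\Gamma$ be connected with $|V|\ge2$. Put $A(U)=\Gr R(\Gamma|_U)$ and $A'(U)=\Sing\FM_d(\Gamma|_U)$. Consider the commutative square
\[
\begin{array}{ccc}
\operatorname{diag}N\Dec(R,A)&\longrightarrow&\operatorname{diag}N\Dec(\Sing E_d,A')\\
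\downarrow&&\downarrow\\
A(V)&\longrightarrow&A'(V).
\end{array}
\]
The top map is a weak equivalence by~\eqref{eq:nerve} and the induction hypothesis. The left map is one by Lemma~\ref{lem:dec}(i), applied in each simplicial degree. The degeneracies in~\eqref{eq:nerve} are inclusions of summands, so the upper right corner has the weak homotopy type of the realisation in Lemma~\ref{lem:dec}(ii). Hence the right map is a weak equivalence, and so is the bottom one.
\end{proof}

\section{Formality}\label{sec:formality}

We first give a criterion for a derived functor to preserve formality. We then apply it to $\Gr$ and to its framed analogue.

\subsection{Transfer of formality}

Let $\Phi\colon\V\to\W$ be a functor between varieties that commutes with filtered colimits. For $T\in\W_0$, let $\E_T$ be the category of pairs $(Q,\phi)$ with $Q\in\V_0$ and $\phi\colon T\to\Phi(Q)$. If $R$ is a simplicial algebra in $\V$, each such pair defines a map
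\begin{equation}\label{eq:test}
R^Q\to\Phi(R)^T,\qquad f\mapsto\Phi(f)\circ\phi .
\end{equation}

\begin{proposition}\label{prop:transfer}
Suppose that $R$ is formal and free in each simplicial degree. Suppose also that, for every $T$, the maps~\eqref{eq:test} are jointly injective on rational cohomology. Then $\Phi(R)$ is formal.
\end{proposition}
\begin{proof}
\emph{Step 1.} We begin with the classical description of a derived functor through the category of free objects, compare~\cite{An}. Put
\[
Z_p=\coprod_{(Q_0,\phi_0)\to\dots\to(Q_p,\phi_p)}R^{Q_p}.
\]
The maps~\eqref{eq:test} define an augmentation $Z_\bullet\to\Phi(R)^T$. We claim that it is a weak equivalence in each simplicial degree $n$ of $R$.

In that degree, the fibre over $\psi\colon T\to\Phi(R_n)$ is the nerve of the category of triples $(Q,\phi,f\colon Q\to R_n)$ with $\Phi(f)\phi=\psi$. If $R_n$ is finitely generated, then $(R_n,\psi,\mathrm{id})$ is a terminal object. In general $R_n$ is a filtered colimit of finitely generated free algebras, and both sides of the augmentation commute with this colimit. This proves the claim.

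\emph{Step 2.} For a diagram $A$ of cdgas on $\V_0$, let $\holim_{\E_T}A$ be the Thom--Whitney totalisation~\cite{Na} of the cosimplicial cdga
\[
p\mapsto\prod_{(Q_0,\phi_0)\to\dots\to(Q_p,\phi_p)}A(Q_p).
\]
It is a cdga, natural in $A$ and $T$, and it is naturally quasi-isomorphic as a complex to the usual total complex. In particular, the construction preserves quasi-isomorphisms. Write $H(Q)=H^\bullet(R^Q)$. Step~1 and the formality of $R$ give a zigzag, natural in $T$,
\begin{equation}\label{eq:zig}
\Omega(\Phi(R)^T)\xrightarrow{\ \sim\ }\holim_{\E_T}\Omega(R^{(-)})\ \simeq\ \holim_{\E_T}H\ \longleftarrow\ \lim\nolimits_{\E_T}H .
\end{equation}
It remains to prove that the last arrow is a quasi-isomorphism, since its source has zero differential.

\emph{Step 3.} The differential of $H$ is zero, so the total complex splits by internal degree:
\[
H^k(\holim_{\E_T}H)=\bigoplus_{s+j=k}\lim\nolimits^s_{\E_T}H^j .
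\]
The projection to the summand $s=0$ is the edge map $H^\bullet(\holim A)\to\lim H^\bullet(A)$, which is natural in $A$. Under~\eqref{eq:zig} it therefore corresponds to the map $H^\bullet(\Phi(R)^T)\to\lim_{\E_T}H$ induced by~\eqref{eq:test}. That map is injective by hypothesis. Hence all summands with $s>0$ vanish, as required.
\end{proof}

\subsection{Formality of little disks}

For $d\ge2$, let $\mathfrak p_d(V)$ be the Drinfeld--Kohno Lie algebra. It has generators $t_{vw}=(-1)^dt_{wv}$ of homological degree $d-2$, and relations $[t_{uv},t_{uw}+t_{vw}]=0$ and $[t_{uv},t_{wz}]=0$ for distinct indices. These Lie algebras form a reduced operad, and their weight-graded Chevalley--Eilenberg cochains form a Hopf $\Lambda$-cooperad $C_d$. Our input is the following.

\begin{theorem}[Fresse--Willwacher {\cite[Theorems~A, B]{FW}}; for $d=2$ see {\cite[Chapter~II.14]{Fr}}]\label{thm:FW}
Let $d\ge2$. The map $C_d\to H^\bullet(E_d)$ that sends the generator dual to $t_{vw}$ to $\omega_{vw}$, and the other generators to zero, is a quasi-isomorphism of Hopf $\Lambda$-cooperads. Moreover, there is a reduced simplicial operad weakly equivalent to $E_d$, with a morphism to $\langle C_d\rangle$ whose adjoints are quasi-isomorphisms.
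\end{theorem}

By~\eqref{eq:strict}, the reduced operad $E_d$ is formal over $\Q$. The other hypothesis of Proposition~\ref{prop:transfer} is supplied by a standard property of Orlik--Solomon algebras.

\begin{lemma}\label{lem:inj}
For $d\ge2$ and connected $\Gamma$, the map $H^\bullet(\FM_d(\Gamma))\to H^\bullet(E_d(V))$ is injective.
\end{lemma}
\begin{proof}
It suffices to add one edge $e=vw$ to $\Gamma$; call the result $\Gamma'$. The space $\Conf_{\Gamma'}(\R^d)$ is the complement in $\Conf_\Gamma(\R^d)$ of the submanifold $Z=\{x_v=x_w\}\cong\Conf_{\Gamma'/e}(\R^d)$. So the kernel of restriction is the image of the Gysin map of $Z$.

The algebra $H^\bullet(Z)$ is generated by classes of edges, all of which extend to $\Conf_\Gamma(\R^d)$. By the projection formula, the image of the Gysin map is the ideal generated by the class of $Z$. This class is the pullback of an element of $H^d(\R^d)=0$ along the submersion $x_w-x_v$.
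\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge1$, the contractad $\D_d$ is formal over $\Q$. In particular, so are the dg contractad $C_\bullet(\D_d;\Q)$ and all the spaces $\Conf_\Gamma(\R^d)$.
\end{theorem}
\begin{proof}
For $d=1$ all connected components are contractible, and the inclusion $H^0\subset\Omega$ is a natural quasi-isomorphism.

Let $d\ge2$, and take a free resolution $R\to\Sing E_d$. By Theorem~\ref{thm:FW}, $R$ is formal. Let $T$ be the free contractad on generators in the graphs $\Gamma_1,\dots,\Gamma_k$, and let $Q$ be the free reduced operad on generators in the arities $V_1,\dots,V_k$. Define $\phi\colon T\to\Gr Q$ by sending each generator to the class of the corresponding generator. The map~\eqref{eq:test} is then the quotient map
\[
\prod_iR(V_i)\to\prod_i\Gr R(\Gamma_i).
\]
By Theorem~\ref{thm:reconstruct}, it is equivalent to $\prod_iE_d(V_i)\to\prod_i\FM_d(\Gamma_i)$. It is injective on cohomology by Lemma~\ref{lem:inj} and the K\"unneth theorem.

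Proposition~\ref{prop:transfer} shows that $\Gr R$ is formal. Finally, $\Gr R\simeq\FM_d\simeq\D_d$ by Theorem~\ref{thm:reconstruct} and Proposition~\ref{prop:zigzag}. The statement on chains is Lemma~\ref{lem:chains}.
\end{proof}

\subsection{Framed disks}

A \emph{pair} $(\G,P)$ is a group $\G$ acting on an operad $P$ by automorphisms. Pairs with $P$ reduced form a variety. We need the formality of $(\SO(d),E_d)$ over $\Q$ in this variety. The available theorem is over $\R$ and omits the nullary operation, so we must bridge both differences.

We start with the field. Descent of formality goes back to Sullivan~\cite{Su}, and its reformulation through the Euler derivation underlies the theory of Kaledin classes, see~\cite{Em}. We include a proof for arbitrary diagrams.

\begin{lemma}\label{lem:field}
Let $A$ be a small diagram of cdgas over $\Q$. If $A\otimes\R$ is formal over $\R$, then $A$ is formal over $\Q$.
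\end{lemma}
\begin{proof}
We may assume that $A$ is projectively cofibrant. Put $A'=A\otimes\R$ and $H'=H^\bullet(A')$. There is a natural map $f\colon A'\to H'$ inducing the identity on cohomology, and it is surjective. Let $\nu$ be the derivation of $H'$ that multiplies degree $k$ by $k$. The map of square-zero extensions $\mathrm{id}\ltimes f\colon A'\ltimes A'\to A'\ltimes H'$ is a trivial fibration. Lifting $(\mathrm{id},\nu f)$ along it gives a natural derivation $\theta'$ of $A'$ that commutes with the differential and induces $\nu$. Choose a $\Q$-linear map $\rho\colon\R\to\Q$ with $\rho(1)=1$. Then $\theta=(1\otimes\rho)\theta'|_A$ is a natural derivation of $A$ with the same two properties.

Adjoin variables $s,z$ of degree $0$ and $\eta$ of degree $1$, and consider
\[
B=A[s,z]\otimes\Lambda(\eta),\qquad d_B=d_A+\eta\,(\partial_s+\theta-z\partial_z).
\]
This is a diagram of cdgas. It has a multiplicative grading $B=\bigoplus_kB_k$ by powers of $z$. The complex $B_k$ is the homotopy fibre of $\partial_s+\theta-k$ on $A[s]$. On $H^j(A)[s]$ this operator is $\partial_s+j-k$. It is bijective for $j\ne k$, and for $j=k$ it is surjective with kernel $H^k(A)$. So $B_k$ has cohomology only in degree $k$, and setting $z=1$, $s=\eta=0$ gives a quasi-isomorphism $B\to A$. Using canonical truncations, we obtain natural quasi-isomorphisms of cdgas
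\[
A\leftarrow B\leftarrow\bigoplus_k\tau_{\le k}B_k\to\bigoplus_kH^k(B_k).\qedhere
\]
\end{proof}

Write $P^\nun$ for the operad obtained from $P$ by discarding arity zero. We use three results from the literature.

\begin{itemize}
\item[(a)] For even $d$, the pair $(\SO(d),E_d^\nun)$ is formal over $\R$, in the variety of pairs without nullary operations. Indeed, by~\cite[Theorem~1.1]{KW} it has a real model given by Kontsevich's cooperad of graphs with a coaction of $H^\bullet(\SO(d))$; for $d=2$ see the comment following that theorem, and~\cite{GS}. The Pontryagin generators coact trivially and the Euler generator deletes an edge. So the projection from graphs to cohomology is equivariant and~\eqref{eq:strict} applies; compare~\cite[Corollary~1.3]{KW}.
\item[(b)] For odd $d\ge3$, the operad of real chains on the framed little $d$-disks operad is not formal~\cite[Corollary~1.4]{KW}; see also~\cite{Mo} for $d\ge5$.
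\item[(c)] For a reduced simplicial operad $O$, the map of derived mapping spaces
\[
\Map^h(E_d,O)\to\Map^h(E_d^\nun,O^\nun)
\]
is a weak equivalence~\cite[\S2.3]{HKK}. The source may be computed in reduced operads, by~\cite[Theorem~1]{FTW} and~\cite[\S II.8.4]{Fr}.
\end{itemize}

\begin{proposition}\label{prop:pair}
For even $d$, the pair $(\SO(d),E_d)$ is formal over $\Q$ in the variety of pairs with reduced operads.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:field}, we may work over $\R$. Let $L=H^\bullet(\SO(d))$, an exterior algebra on primitive generators. Let $\epsilon\in L$ be the pullback of the volume class along an orbit map $\SO(d)\to S^{d-1}$. The coaction on $H^\bullet(E_d)$ is $\omega_{vw}\mapsto1\otimes\omega_{vw}+\epsilon\otimes1$, and $\epsilon$ is primitive.

We first lift this coaction to $C_d$. Write $L$ as the Chevalley--Eilenberg cochains of an abelian Lie algebra $\mathfrak g$. Since $d$ is even, $c_V=\sum_{\{v,w\}}t_{vw}$ is a symmetric central element of $\mathfrak p_d(V)$. Operadic composition takes $(c_{V/S},c_S)$ to $c_V$, and restriction takes $c_V$ to $c_U$. Thus the Lie algebra maps
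\[
\mathfrak g\oplus\mathfrak p_d(V)\to\mathfrak p_d(V),\qquad(\xi,t)\mapsto t+\epsilon(\xi)c_V,
\]
define a coaction of $L$ on the Hopf $\Lambda$-cooperad $C_d$, and $C_d\to H^\bullet(E_d)$ is equivariant. We get a simplicial group $\langle L\rangle$ acting on the reduced operad $O=\langle C_d\rangle$.

Now discard arity zero. By (a), the diagram of forms on $(\SO(d),E_d^\nun)$ is weakly equivalent to the diagram defined by $(L,C_d)$, whose values are Sullivan algebras. By adjunction we obtain a derived map of diagrams from $(\SO(d),E_d^\nun)$ to $(\langle L\rangle,O^\nun)$ whose adjoints are quasi-isomorphisms. Derived maps between the diagrams of two simplicial algebras are the same as derived maps of algebras, by the rigidification theorem~\cite{Bg}. So this map is represented by morphisms of pairs
\[
(\SO(d),E_d^\nun)\xleftarrow{\ \sim\ }(\G,P')\to(\langle L\rangle,O^\nun).
\]

The group $\G$ acts on the reduced operads $E_d$ and $O$, and the span defines a homotopy fixed point of $\G$ in $\Map^h(E_d^\nun,O^\nun)$. By (c), it lifts to a homotopy fixed point in $\Map^h(E_d,O)$. That is, there are $\G$-equivariant morphisms of reduced operads $E_d\xleftarrow{\sim}P\to O$ which give the previous derived map in positive arities. The adjoints of $(\G,P)\to(\langle L\rangle,O)$ are therefore quasi-isomorphisms, and~\eqref{eq:strict} completes the proof.
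\end{proof}

\begin{theorem}\label{thm:framed}
The contractad $\fD_d$ is formal over $\Q$ if and only if $d=1$ or $d$ is even.
\end{theorem}
\begin{proof}
We have $\fD_1=\D_1$. If $\fD_d$ is formal, then so is its chain contractad, by Lemma~\ref{lem:chains}. Restricting to complete graphs and using (b) excludes odd $d\ge3$.

Let $d$ be even, and consider the functor $\Phi(\G,P)=\Gr P\rtimes\G$, whose components are $\Gr P(\Gamma)\times\G^V$. It commutes with filtered colimits. Take a free resolution $(\G,R)$ of the pair $(\SO(d),E_d)$. It is formal by Proposition~\ref{prop:pair}.

The operad in a free pair is itself free, on the translates of the generators by the group. So $R$ is a free resolution of $E_d$, and Theorem~\ref{thm:reconstruct} and Proposition~\ref{prop:zigzag} give
\[
\Phi(\G,R)\simeq\FM_d\rtimes\SO(d)\simeq\fD_d .
\]
Finite products of the quotient maps $R(V)\times\G^V\to\Gr R(\Gamma)\times\G^V$ are of the form~\eqref{eq:test}. They are injective on cohomology by Lemma~\ref{lem:inj}. Hence Proposition~\ref{prop:transfer} applies.
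\end{proof}

\subsection{Coformality}

\begin{corollary}\label{cor:coformal}
Let $d\ge3$ and let $\Gamma$ be connected. The space $\Conf_\Gamma(\R^d)$ is coformal if and only if $\Gamma$ is chordal.
\end{corollary}
\begin{proof}
The space is simply connected and of finite type, and it is formal by Theorem~\ref{thm:main}. By Berglund's theorem~\cite{Bl}, such a space is coformal if and only if its cohomology algebra is Koszul.

Let $\Gamma$ be chordal, and order the vertices so that the $k_w$ earlier neighbours of each vertex $w$ form a clique. The tower of fibrations in~\cite[\S4.2]{KL} and the Leray--Hirsch theorem give $\dim\OS_d(\Gamma)=\prod_w(1+k_w)$. The relations $\omega_e^2=0$ and the triangle relations, with leading terms $\omega_{uw}\omega_{vw}$ for $u<v<w$, leave exactly this many normal monomials. So they form a quadratic Gr\"obner basis, and the algebra is Koszul.

Otherwise $\Gamma$ has an induced cycle $C$ of length at least $4$. A triangle contains at most one edge of $C$. So setting $\omega_e=0$ for $e\notin C$ kills all triangle relations. The relation of $C$ is not killed, even modulo the squares $\omega_e^2$. Hence $\OS_d(\Gamma)$ is not quadratic, and so it is not Koszul.
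\end{proof}

\section{The combinatorial model}\label{sec:AD}

In this section we prove the conjecture of~\cite[\S6.2]{KL}. The method is the one developed for the complete graph operad in~\cite{Be,BFV,BM}. The point is that every cell can be contracted directly, whether or not it is proper in the sense of~\cite{BM,KL}, so no fibration argument is needed.

An element of $\AD_d(\Gamma)$ is an acyclic orientation of $\Gamma$ with a weight in $\{1,\dots,d\}$ on each edge. We have $\alpha\le\beta$ if each edge either has the same orientation and weight in both, or has strictly larger weight in $\beta$. In a composite $\alpha\circ_G\beta$, an edge inside $G$ takes its data from $\beta$, and any other edge takes the data of its image in $\Gamma/G$.

For $x\in\Conf_\Gamma(\R^d)$, define $\psi(x)\in\AD_d(\Gamma)$ as follows. The weight of an edge is the first coordinate in which its endpoints differ, and the edge points towards the larger value of that coordinate. This orientation follows the lexicographic order, so it is acyclic.

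For an arrow $v\to w$ of weight $f$ in $\alpha$, put
\[
\delta^\alpha_{vw}(x)=\max\big\{|x_w^{(1)}-x_v^{(1)}|,\ \dots,\ |x_w^{(f-1)}-x_v^{(f-1)}|,\ x_w^{(f)}-x_v^{(f)}\big\}.
\]
Then $U_\alpha=\{x\mid\psi(x)\le\alpha\}$ is the open subset of $(\R^d)^V$ on which all $\delta^\alpha_{vw}$ are positive.

\begin{lemma}\label{lem:cell}
For every $\alpha\in\AD_d(\Gamma)$, the set $U_\alpha$ is contractible.
\end{lemma}
\begin{proof}
Since $\alpha$ is acyclic, there is $y\in\R^V$ with $y_v<y_w$ for all arrows $v\to w$. For $j=d,d-1,\dots,1$ in turn, move the coordinate $x^{(j)}\in\R^V$ linearly to $y$. Consider an arrow $v\to w$ of weight $f$ during step $j$.

If $f<j$, its condition does not involve the moving coordinate. If $f>j$, its condition holds because $x^{(f)}=y$ already. If $f=j$, then either the endpoints differ in an earlier coordinate, which is not moving, or $x_v^{(j)}<x_w^{(j)}$, which the linear motion preserves. So the homotopy stays in $U_\alpha$, and it ends at the point $(y,\dots,y)$.
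\end{proof}

\begin{theorem}\label{thm:AD}
For all $d\ge1$ and all connected $\Gamma$, the maps
\begin{equation}\label{eq:AD}
\Conf_\Gamma(\R^d)\leftarrow\hocolim_{\alpha\in\AD_d(\Gamma)}U_\alpha\to|\AD_d(\Gamma)|
\end{equation}
induced by $\psi$ are weak equivalences. Moreover, $|\AD_d|$ and $\D_d$ are weakly equivalent contractads.
\end{theorem}
\begin{proof}
The right map is a weak equivalence by Lemma~\ref{lem:cell}. For the left map we use~\cite[Theorem~A.3.1]{Lu}: a diagram of open subsets has the whole space as its homotopy colimit if, for each point, the indices of the subsets containing it span a weakly contractible category. Here that category has the least element $\psi(x)$.

Let $\D_\alpha\subset\D_d(\Gamma)$ be defined by $\delta^\alpha_{vw}(x)\ge r_v+r_w$ for all arrows. The centre map $\D_\alpha\to U_\alpha$ has convex fibres. It has a continuous section over the configurations in the open unit ball, given by sufficiently small radii. Since $U_\alpha$ is invariant under dilations, this map is a homotopy equivalence.

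The inequality defining $\D_\alpha$ says that two disks are separated by a hyperplane orthogonal to one of the allowed axes, with a prescribed order for the last axis. This property passes to smaller disks and is preserved by translations and dilations. Hence $\D_\alpha\circ_G\D_\beta\subset\D_{\alpha\circ_G\beta}$. Also $\D_\alpha\subset\D_\beta$ for $\alpha\le\beta$. It follows that
\[
\mathcal H(\Gamma)_n=\{(\alpha_0\le\dots\le\alpha_n,\ \sigma)\mid\sigma\in\Sing_n\D_{\alpha_0}\}
\]
is a subcontractad of $N\AD_d\times\Sing\D_d$. Its components are the homotopy colimits of the spaces $\D_\alpha$. The centre maps identify the two projections
\[
\Sing\D_d\leftarrow\mathcal H\to N\AD_d
\]
with~\eqref{eq:AD}, up to weak equivalence. So both are weak equivalences of contractads.
\end{proof}

\end{document}
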